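\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\qed}{\quad\hbox{\vrule width 4pt height 6pt depth 1.5pt}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{Exact regularity of Gaussian processes on Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a centered Gaussian process with continuous covariance $K$ on a compact Dirichlet space.
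Kerkyacharian, Ogawa, Petrushev and Picard proved that, when $K$ commutes with the generator, the Besov smoothness of $Z$ is half that of $K$, up to an arbitrarily small loss.
We drop the commutation hypothesis and give necessary and sufficient conditions on $K$ for $Z$ to lie in $B^\alpha_{p,q}$, for all $1\le p\le\infty$ and $0<q\le\infty$.
The loss reduces to the square root of a logarithm, which is optimal on every space.
Moreover, no Borel set of paths characterizes the Besov regularity of $K$.
For invariant processes on a compact homogeneous Riemannian manifold, we show that the Besov regularities of $Z$ and $K$ are exactly equivalent if and only if the fundamental group is finite.
As an application we characterize the exact regularity of all isotropic processes on spheres of dimension at least two.
\end{abstract}

\noindent
{\it Heat kernel, Gaussian processes, Besov spaces, homogeneous spaces.}\\
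{\it MSC 60G15, 60G17, 58J35, 46E35, 43A85}

\section{Introduction}

A Gaussian process is usually specified by its covariance, while what matters in applications is the smoothness of its paths. The passage from one to the other is a classical subject (see \cite{LT}, \cite{MP}, \cite{Tal}, and \cite{CKR} for Besov spaces).

Kerkyacharian, Ogawa, Petrushev and Picard \cite{KOPP} studied it on a compact metric space $M$ whose Besov spaces are defined by the generator $A$ of a Dirichlet form. Their main theorem assumes that the covariance operator $K$ commutes with $A$, and states that
\begin{align}
\sup_x\|K(x,\bullet)\|_{B^s_{\infty,\infty}}<\infty\quad&\Longrightarrow\quad Z\in B^\alpha_{\infty,1}\ \hbox{ a.s. for all }\alpha<s/2,\label{old1}\\
Z\in B^{s/2}_{\infty,\infty}\ \hbox{ a.s.}\quad&\Longrightarrow\quad\sup_x\|K(x,\bullet)\|_{B^s_{\infty,\infty}}<\infty.\label{old2}
\end{align}
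It also provides a Wiener measure on $B^\alpha_{\infty,1}$.

On Euclidean domains, H\"older criteria which need no commutation are given in \cite{ASVY}, \cite{DPDH}. They identify the critical exponent but do not decide what happens at it. Exact criteria are known for Sobolev and Hilbert scales \cite{Hen}, \cite{Ste}, and for H\"older continuity with respect to the metric induced by the process \cite[Theorem 2.5]{DGZ}. Exact moduli of continuity are obtained in \cite{LZ} from a regularly varying bound on the increments and a decorrelation hypothesis. On spheres, sufficient spectral conditions are given in \cite{Mal}, \cite{LS}, and the exact modulus is found in \cite{LMX} for spectra comparable to a power; see the survey \cite{BS}.

Here we ask whether (\ref{old1}) and (\ref{old2}) can be turned into an equivalence, free of extra hypotheses. The answer has three parts.

First, there is an exact criterion for every process and every $B^\alpha_{p,q}$ (Theorem~\ref{main}). It implies that (\ref{old1}) holds without commutation, and at $\alpha=s/2$ with a loss $\sqrt j$ at frequency $2^j$. This loss is optimal on every $M$ (Theorem~\ref{sharp}).

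Second, in general the Besov regularity of $K$ is not equivalent to any property of the paths, even under commutation (Theorem~\ref{nogo}). The same theorem shows that no other way of measuring path regularity reduces the logarithmic gap.

Third, on a compact homogeneous Riemannian manifold, an exact equivalence holds for all invariant processes precisely when $\pi_1(M)$ is finite (Theorem~\ref{hom}). In that case, for $0<\alpha<1$ and with no assumption on the spectrum,
$$
Z\in\Lip\alpha\ \hbox{ a.s.}\quad\Longleftrightarrow\quad \E(Z_x-Z_y)^2=O\Big(\frac{\rho(x,y)^{2\alpha}}{\log(1/\rho(x,y))}\Big)\quad\hbox{as }\rho(x,y)\to0.
$$
The implication from right to left is Dudley's classical bound. As far as we know, the converse is new in this generality even on the sphere $\mathbb S^2$. It is false on the circle.

We use the Littlewood-Paley and sampling method of \cite{KOPP}. Theorem~\ref{main} combines it with classical Gaussian tools: Talagrand's theorem \cite{Tal}, and Vakhania's condition for independent sequences \cite{VTC}, whose vector-valued form was applied to Besov regularity in \cite{HV}. Theorem~\ref{nogo} borrows the sparse mixture argument of signal detection \cite{IS}. Theorem~\ref{hom} bounds an operator norm by means of large multiplicities, a device familiar from \cite{SX}.

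Sections~\ref{s:gauss} and \ref{s:setting} contain the probabilistic and geometric background. Theorems~\ref{main}--\ref{nogo} are stated and proved in Section~\ref{s:main}. Section~\ref{s:matern} computes the exact loss for Mat\'ern processes on an arbitrary $M$. Section~\ref{s:hom} treats homogeneous spaces, and Section~\ref{s:sphere} the sphere.

\section{Gaussian vectors and processes: Background}\label{s:gauss}

All Gaussian variables are centered. The letters $c,C$ denote positive constants which may change from line to line, and $a\sim b$ means $ca\le b\le Ca$.

\subsection{Classical inequalities}

The following facts can be found in \cite[Chapters 3, 11, 12]{LT}. In the first three, $X$ and $Y$ are Gaussian vectors in a finite dimensional normed space.

\begin{itemize}
\item[(G1)] $(\E\|X\|^r)^{1/r}\sim\E\|X\|$ for $0<r<\infty$, with constants depending only on $r$.
\item[(G2)] $P(\|X\|>\E\|X\|+t)\le e^{-t^2/2v^2}$ for $t>0$, where $v^2=\sup_{\|h\|_*\le1}\E\langle X,h\rangle^2$.
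\item[(G3)] If the covariance of $X$ is at most that of $Y$ as a quadratic form, then $\E\|X\|\le\E\|Y\|$.
\item[(G4)] If $X_n$ are Gaussian variables with $\E X_n^2\le s_n^2$, then $\E\max_{n\ge1}|X_n|\le C\max_{n\ge1}s_n\sqrt{\log(n+1)}$.
\item[(G5)] (Sudakov) If $X_1,\dots,X_N$ are jointly Gaussian and $\E(X_n-X_k)^2\ge a^2$ for $n\ne k$, then $\E\max_nX_n\ge ca\sqrt{\log N}$.
\item[(G6)] (Fernique, Talagrand) Let $(X_t)_{t\in T}$ be a separable Gaussian process and $\tau(t,u)^2=\E(X_t-X_u)^2$. Set
$$
\gamma_2(T,\tau):=\inf_m\sup_{t\in T}\int_0^\infty\Big(\log\frac1{m\{u:\tau(t,u)\le\varepsilon\}}\Big)^{1/2}d\varepsilon,
$$
where $m$ runs over the probability measures on $T$. Then $\E\sup_tX_t\sim\gamma_2(T,\tau)$, and $X$ is a.s. bounded if and only if $\gamma_2(T,\tau)<\infty$.
\end{itemize}

We let $\cV$ be the set of nonnegative sequences $(a_j)$ such that
$$
\sum_j\exp(-C/a_j^2)<\infty\quad\hbox{for some }C>0 .
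$$
It is contained in $\ell^\infty$ and is stable under sums, shifts, constant multiples and passage to smaller sequences. It contains $(\log(j+2))^{-1/2}$, and it contains no sequence with $a_j\sqrt{\log j}\to\infty$.

\subsection{Two lemmas}

\begin{lemma}\label{decor}
Let $(X_t)_{t\in T}$ be a continuous Gaussian process on a compact metric space, possibly finite, and let $m$ be a finite measure on $T$. Suppose that for every $t$
$$
\E X_t^2\ge a^2>0\quad\hbox{and}\quad m\{u:\operatorname{corr}(X_t,X_u)>1/2\}\le\delta .
$$
Then $\E\sup_t|X_t|\ge ca\sqrt{\log(1+m(T)/\delta)}$.
\end{lemma}

\pf Choose points one at a time, each having correlation at most $1/2$ with the previous ones. Every choice excludes a set of measure at most $\delta$, so we obtain $N\ge m(T)/\delta$ points. If two of them have standard deviations $s$ and $s'$, their difference has variance at least $s^2+s'^2-ss'\ge a^2$. Apply (G5), together with $\E|X_t|\ge ca$. \qed

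\medskip

The next lemma says that a few large variances can be hidden from any given almost sure event.

\begin{lemma}\label{spike}
Let $(g_i)_{i\in I}$ be a countable family of independent standard Gaussian vectors in $\R^2$. Let $I_n\subset I$ be disjoint finite sets with $\card I_n\to\infty$, and let $R_n\ge1$ satisfy $R_n^2=o(\log\card I_n)$. Let $E\subset(\R^2)^I$ be a Borel set with $P((g_i)\in E)=1$. Then there are $n_1<n_2<\cdots$ and $i_k\in I_{n_k}$ such that
$$
P\big((a_ig_i)\in E\big)=1,\quad\hbox{where }a_{i_k}=R_{n_k}\hbox{ and }a_i=1\hbox{ for all other }i.
$$
The same holds for real Gaussian variables.
\end{lemma}

\pf Write $N=\card I_n$ and $R=R_n$. Let $P_n$ be the law of $(g_i)_{i\in I_n}$, and let $Q_n$ be the law obtained by multiplying one uniformly chosen $g_i$ by $R$. Then
$$
\frac{dQ_n}{dP_n}(y)=\frac1N\sum_{i\in I_n}F(y_i),\qquad F(y)=R^{-2}e^{(1-R^{-2})|y|^2/2}\le e^{|y|^2/2}.
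$$
Let $F'$ equal $F$ on $\{|y|^2\le\log N\}$ and $0$ elsewhere. Then $F'\le\sqrt N$, so $\E F'(g)^2\le\sqrt N$. Also $\E(F-F')(g)=P(R^2|g|^2>\log N)=:\varepsilon_n\to0$. Hence
$$
\int\Big|\frac{dQ_n}{dP_n}-1\Big|\,dP_n\le N^{-1/4}+2\varepsilon_n\longrightarrow0 .
$$
Choose $(n_k)$ along which these numbers are summable. Let $Q$ be obtained from the law of $(g_i)_{i\in I}$ by replacing every factor $P_{n_k}$ by $Q_{n_k}$. It is the limit in total variation of the measures in which only finitely many factors are replaced, and each of these gives $E$ full measure. So $Q(E)=1$.

Now $Q$ is the average of the laws of $(a_ig_i)$ over independent uniform choices of $i_k\in I_{n_k}$. By Fubini's theorem almost every choice works. For real variables, ignore the second coordinates. \qed

\section{Regularity spaces on Dirichlet spaces}\label{s:setting}

\subsection{The geometric setting}

The hypotheses are those of \cite[\S3.1]{KOPP}. The space $M$ is compact, connected and not a point, and $\mu$ is a Radon measure with full support. The nonnegative self-adjoint operator $A$ generates a conservative, local and regular Dirichlet form. Its intrinsic metric $\rho$ defines the topology of $M$, and the doubling property and the Poincar\'e inequality hold.

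Write $|E|=\mu(E)$. Let $(u_k)$ be an orthonormal basis of $L^2$ with $Au_k=\lambda_ku_k$, and let $\Sigma_\lambda$ be the span of the $u_k$ with $\sqrt{\lambda_k}\le\lambda$. We need four facts from \cite{CKP}, \cite{KP}. In them $0<\delta\le1$.

\begin{itemize}
\item[(D1)] There are $d,d'>0$ such that $ct^{d'}|B(x,r)|\le|B(x,tr)|\le Ct^d|B(x,r)|$ for $t\ge1$, the first inequality provided $tr<\diam(M)/3$ \cite[\S2.1]{CKP}.
\item[(D2)] $\Pi_\delta(x):=\sum_{\sqrt{\lambda_k}\le1/\delta}u_k(x)^2\sim|B(x,\delta)|^{-1}$ \cite[Lemma 3.19]{CKP}.
\item[(D3)] If $g\in C^\infty(\R)$ is even and compactly supported, then for every $N>0$
$$
|g(\delta\sqrt A)(x,y)|\le C_N\big(|B(x,\delta)||B(y,\delta)|\big)^{-1/2}\big(1+\rho(x,y)/\delta\big)^{-N}.
$$
By (D1) the volume factor may be replaced by $|B(x,\delta)|^{-1}$ or by $|B(y,\delta)|^{-1}$. In particular $\int_M|g(\delta\sqrt A)(x,y)|\,d\mu(y)\le C$.
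\item[(D4)] There are $0<c_*\le1$ and maximal $c_*2^{-j}$-nets $\cX_j$, $j\ge0$, such that $\|f\|_\infty\le2\max_{\cX_j}|f|$ for all $f\in\Sigma_{2^{j+1}}$ \cite[Theorem 4.2]{CKP}. One has $\card\cX_j\le C2^{jd}$.
\end{itemize}

\subsection{Besov spaces}

Fix an even $\Phi\in C^\infty(\R)$ supported in $[-2,2]$, with $0\le\Phi\le1$ and $\Phi=1$ on $[-1,1]$. Define the operators
$$
\Psi_0:=\Phi(\sqrt A),\qquad\Psi_j:=\Phi(2^{-j}\sqrt A)-\Phi(2^{1-j}\sqrt A),\quad j\ge1 .
$$
Their multipliers are nonnegative and sum to one. For $j\ge1$, the multiplier of $\Psi_j$ vanishes outside $(2^{j-1},2^{j+1})$.

A {\em weight} is a positive sequence $w=(w_j)_{j\ge0}$ with $w_{j+1}\sim w_j$. A {\em rate} is a weight $b$ with $b_j=O(2^{-\varepsilon j})$ for some $\varepsilon>0$. For $1\le p\le\infty$ and $0<q\le\infty$, let $B^w_{p,q}$ consist of the $f\in L^1$ with
$$
\|f\|_{B^w_{p,q}}:=\big\|(w_j\|\Psi_jf\|_p)_{j\ge0}\big\|_{\ell^q}<\infty .
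$$
The weight $w_j=2^{j\alpha}$ gives the space $B^\alpha_{p,q}$ of \cite{KOPP}. We write $B^{\alpha,\beta}_{p,q}$ when $w_j=2^{j\alpha}(j+1)^\beta$. If $1/w$ is a rate, then $B^w_{\infty,q}\subset C(M)$.

\subsection{Localized functions in a spectral band}

For $j\ge L$ put
$$
\Theta_j:=\sum_{i=j-L+1}^j\Psi_i=\theta(2^{-j}\sqrt A),\qquad\theta(\lambda):=\Phi(\lambda)-\Phi(2^L\lambda).
$$
Then $\Psi_i\Theta_j=0$ unless $i\in\cW_j:=\{j-L,\dots,j+1\}$.

\begin{lemma}\label{bumps}
There are integers $j_0\ge L\ge2$ such that the following holds for all $j\ge j_0$.

$(a)$ $\Theta_j(x,x)\ge\Theta_j^2(x,x)\ge c|B(x,2^{-j})|^{-1}$ for all $x\in M$. Here $\Theta_j^2(x,y)$ is the kernel of $\Theta_j^2$.

$(b)$ There are points $\xi_{jn}$ and functions $f_{jn}$ in the range of $\Theta_j$, $1\le n\le N_j$, with $c2^j\le N_j\le C2^{jd}$,
$$
f_{jn}(\xi_{jn})=1,\qquad\sum_n|f_{jn}|\le C,\qquad\Big\|\sum_ny_nf_{jn}\Big\|_\infty\ge\frac12\max_n|y_n|\quad\forall y\in\R^{N_j}.
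$$
\end{lemma}

\pf (a) We have $0\le\theta\le1$, and $\theta=1$ on $[2^{1-L},1]$. Hence
$$
\Theta_j(x,x)\ge\Theta_j^2(x,x)\ge\Pi_{2^{-j}}(x)-\Pi_{2^{L-1-j}}(x).
$$
By (D1) and (D2), the right-hand side is at least $(c-C2^{-d'L})|B(x,2^{-j})|^{-1}$ as soon as $2^{L-j}<\min(1,\diam(M)/3)$. Take $L$ large, and then $j_0$ large.

(b) Let $\{\xi_{jn}\}$ be a maximal $r$-net, where $r=R2^{-j}$ and $R\ge1$. Set $f_{jn}=\Theta_j(\bullet,\xi_{jn})/\Theta_j(\xi_{jn},\xi_{jn})$. By (a) and (D3),
$$
|f_{jn}(x)|\le C(1+2^j\rho(x,\xi_{jn}))^{-d-1}.
$$
By (D1), a ball of radius $2^kr$ contains at most $C2^{kd}$ points of the net. Therefore $\sum_n|f_{jn}|\le C$ and $\sum_{n\ne k}|f_{jn}(\xi_{jk})|\le CR^{-d-1}$. Fix $R$ so that the last bound is at most $1/2$. Evaluating at the point where $|y_n|$ is largest gives the third inequality.

The upper bound on $N_j$ follows from (D1). For the lower bound, fix $x_0\in M$. Since $M$ is connected, the range of $\rho(x_0,\bullet)$ contains $[0,\diam(M)/2]$, and this range is covered by $N_j$ intervals of length $2r$. \qed

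\section{Main results}\label{s:main}

Let $(Z_x)_{x\in M}$ be a measurable centered Gaussian process with continuous covariance $K(x,y)$. The letter $K$ also denotes the integral operator with this kernel. Almost all paths are in $L^2$, so $Z_j:=\Psi_jZ$ is a Gaussian vector in the finite dimensional space $\Sigma_{2^{j+1}}$. Its covariance $K_j(x,y)$ is the kernel of $K_j:=\Psi_jK\Psi_j$.

The kernels of $\Phi(\delta\sqrt A)$ have integral one. By (D3) and the continuity of $K$, it follows that
\begin{equation}\label{meansq}
Z_x=\sum_jZ_j(x)\quad\hbox{in }L^2(P),\quad\hbox{for every }x\in M.
\end{equation}
When this series converges uniformly a.s., we identify $Z$ with its sum, which is a continuous modification. The event $\{Z\in B^w_{p,q}\}$ has probability $0$ or $1$, by the zero-one law for measurable linear subspaces \cite[\S2.5]{Bog}.

The following quantities depend only on $K$ (here $1/p+1/p'=1$):
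\begin{gather*}
\sigma_j(x):=K_j(x,x)^{1/2},\qquad\sigma_j:=\max_x\sigma_j(x),\qquad\kappa_j:=\sup_x\|\Psi_jK(x,\bullet)\|_\infty,\\
\tau_j(x,y)^2:=K_j(x,x)+K_j(y,y)-2K_j(x,y),\qquad v_j(p):=\sup_{\|h\|_{p'}\le1}\langle K_jh,h\rangle^{1/2},\\
m_j(p):=\|\sigma_j(\bullet)\|_p\quad(p<\infty),\qquad m_j(\infty):=\sigma_j+\gamma_2(M,\tau_j).
\end{gather*}
Note that $v_j(\infty)=\sigma_j$. For a rate $b$, let $\cK(b)$ be the class of processes with $\kappa_j=O(b_j^2)$. For $b_j=2^{-js/2}$, this is exactly the hypothesis of (\ref{old1}).

\subsection{A weak form of commutation}

\begin{definition}
We call $K$, or $Z$, {\em banded} if there is $k_0$ such that $\Psi_iK\Psi_j=0$ whenever $|i-j|>k_0$.
\end{definition}

If $K$ commutes with $A$, it is banded with $k_0=1$. For a banded process, the $Z_j$ with $j$ in a fixed residue class modulo $k_0+1$ are independent. The next lemma extends \cite[Theorem 2]{KOPP}.

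\begin{lemma}\label{kappa}
One always has $\sigma_j^2\le C\kappa_j$. If $K$ is banded, then $\kappa_j\le\sigma_j\sum_{|i-j|\le k_0}\sigma_i$.
\end{lemma}

\pf We have $K_j(x,x)=\int_M\Psi_j(x,y)\,(\Psi_jK(y,\bullet))(x)\,d\mu(y)$, so the first bound follows from (D3). If $K$ is banded, (\ref{meansq}) gives
$$
(\Psi_jK(x,\bullet))(y)=\E Z_xZ_j(y)=\sum_{|i-j|\le k_0}\E Z_i(x)Z_j(y),
$$
and the Cauchy-Schwarz inequality gives the second. \qed

\subsection{Main Theorems}

\begin{theorem}\label{main}
Let $Z$ be any centered Gaussian process on $M$ with continuous covariance. Let $w$ be a weight and $1\le p\le\infty$.

$(a)$ If $0<q<\infty$, then $Z\in B^w_{p,q}$ a.s. if and only if $(w_jm_j(p))\in\ell^q$.

$(b)$ The two conditions
$$
(w_jm_j(p))\in\ell^\infty,\qquad(w_jv_j(p))\in\cV
$$
together imply that $Z\in B^w_{p,\infty}$ a.s. The first is always necessary. The second is necessary when $K$ is banded, in particular when $K$ commutes with $A$.

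$(c)$ For arbitrary $K$, $Z\in B^w_{p,\infty}$ a.s. if and only if $\gamma_2(T,\tau)<\infty$, where
$$
T=\{w_j\Psi_jh:\ j\ge0,\ \|h\|_{p'}\le1\},\qquad\tau(u,u')^2=\langle K(u-u'),u-u'\rangle .
$$
\end{theorem}

Part (c) is only a transcription of Talagrand's theorem. Remark~\ref{universal} shows that the general problem contains that of the boundedness of Gaussian sequences, so no elementary criterion should be expected there.

The second theorem is the optimal form of (\ref{old1}) and (\ref{old2}).

\begin{theorem}\label{sharp}
Let $b$ be a rate, $w$ a weight, and $0<q\le\infty$.

$(a)$ If $Z\in\cK(b)$ and $(w_j\sqrt{j+1}\,b_j)\in\ell^q$, then $Z\in B^w_{\infty,q}$ a.s. In particular, with no commutation hypothesis,
$$
\sup_x\|K(x,\bullet)\|_{B^s_{\infty,\infty}}<\infty,\ \ s>0\quad\Longrightarrow\quad Z\in B^{s/2,-1/2}_{\infty,\infty}\ \hbox{ a.s.}
$$

$(b)$ On every $M$ there is a banded $Z\in\cK(b)$, not depending on $w$ or $q$, which is a.s. in $B^w_{\infty,q}$ only if $(w_j\sqrt{j+1}\,b_j)\in\ell^q$.

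$(c)$ If $Z\in B^w_{\infty,q}$ a.s., then $(w_j\sigma_j)\in\ell^q$. If moreover $K$ is banded, then $(w_j^2\kappa_j)\in\ell^{q/2}$.
\end{theorem}

Take $w_j=1/(b_j\sqrt{j+1})$ and $\cE=B^w_{\infty,\infty}$. By Theorem~\ref{sharp}, every process in $\cK(b)$ is a.s. in $\cE$, and every banded process which is a.s. in $\cE$ has $\kappa_j=O(jb_j^2)$. One might hope that a better choice of $\cE$ would remove the factor $j$. The third theorem shows that no choice even reduces it.

\begin{theorem}\label{nogo}
Let $b$ be a rate and $\cE$ a Borel subset of $C(M)$.

$(a)$ Suppose that every process in $\cK(b)$ commuting with $A$ is a.s. in $\cE$. Then some process commuting with $A$ is a.s. in $\cE$ without belonging to $\cK(b)$.

$(b)$ Suppose that every banded process in $\cK(b)$ is a.s. in $\cE$. Then for every positive sequence $r_j=o(j)$, some banded process is a.s. in $\cE$ and satisfies $\limsup_j\kappa_j/(r_jb_j^2)=\infty$.
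\end{theorem}

\subsection{Proof of Theorem~\ref{main}}

We first note that
\begin{equation}\label{mean}
\E\|Z_j\|_p\sim m_j(p).
\end{equation}
For $p<\infty$ this follows from (G1) and the identity $\E\|Z_j\|_p^p=c_p\|\sigma_j(\bullet)\|_p^p$. For $p=\infty$ it follows from (G6), because
$$
\max\{c\sigma_j,\ \E\sup_xZ_j(x)\}\le\E\|Z_j\|_\infty\le\sigma_j+2\,\E\sup_xZ_j(x).
$$

(a) Let $S_N=\sum_{j\le N}w_j^q\|Z_j\|_p^q$. By (G1) and (\ref{mean}), $\E S_N\sim\sum_{j\le N}w_j^qm_j(p)^q$. This proves sufficiency.

By Minkowski's inequality and (G1), $(\E S_N^2)^{1/2}\le C\,\E S_N$, whatever the dependence between the $Z_j$. The Paley-Zygmund inequality then gives $P(S_N\ge\E S_N/2)\ge c$ for all $N$. If $\E S_N\to\infty$, it follows that $\sup_NS_N=\infty$ with probability at least $c$. This proves necessity.

(b) Assume both conditions. By (G2),
$$
P\big(w_j\|Z_j\|_p>w_j\E\|Z_j\|_p+t\big)\le\exp\big(-t^2/(2w_j^2v_j(p)^2)\big),
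$$
which is summable in $j$ for large $t$. The Borel-Cantelli lemma and (\ref{mean}) give $Z\in B^w_{p,\infty}$ a.s.

Conversely, suppose that $S:=\sup_jw_j\|Z_j\|_p$ is a.s. finite. As in (a), $P(\|Z_j\|_p\ge\E\|Z_j\|_p/2)\ge c$ with $0<c<1$. Choose $t$ with $P(S>t)<c$. Then $w_j\E\|Z_j\|_p\le2t$ for all $j$, which is the first condition.

Now let $K$ be banded. Choose $h_j$ with $\|h_j\|_{p'}\le1$ such that $\zeta_j:=w_j\langle Z_j,h_j\rangle$ has variance at least $w_j^2v_j(p)^2/2$. We have $P(\sup_j|\zeta_j|\le t)>0$, and the $\zeta_j$ are independent along each residue class modulo $k_0+1$. Hence $\sum_jP(|\zeta_j|>t)<\infty$. A standard Gaussian variable $g$ satisfies $P(|g|>u)\ge ce^{-u^2}$ for $u\ge0$, so
$$
\sum_j\exp\big(-2t^2/(w_j^2v_j(p)^2)\big)<\infty .
$$
This is the second condition.

(c) We have $\|Z\|_{B^w_{p,\infty}}=\sup_{u\in T}|\langle Z,u\rangle|$. The Gaussian process $u\mapsto\langle Z,u\rangle$ has canonical metric $\tau$, and it is separable because each $\Psi_j$ has finite rank. Apply (G6). \qed

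\subsection{Two families of random series}\label{s:series}

{\em Lacunary series.} Let $\omega_n$, $n\ge1$, be eigenvalues of $\sqrt A$ with $\omega_1\ge1$ and $\omega_{n+1}\ge4\omega_n$. Define $j_n$ by $2^{j_n}\le\omega_n<2^{j_n+1}$. Let $\varphi_n:M\to\R^2$ have both coordinates in $\ker(A-\omega_n^2)$, with $\max_M|\varphi_n|=1$. Such data exist on every $M$, since the second coordinate may be zero. With independent standard Gaussian vectors $g_n\in\R^2$ and numbers $1\le a_n\le n$, put
\begin{equation}\label{lac}
Z_x=\sum_na_nb_{j_n}\langle g_n,\varphi_n(x)\rangle_{\R^2}.
\end{equation}
As $b$ is a rate, the series converges uniformly a.s. Its covariance is continuous and commutes with $A$.

The $n$th term contributes only to $Z_{j_n}$ and $Z_{j_n+1}$, and these pairs of indices are disjoint. Hence $\sigma_{j_n}+\sigma_{j_n+1}=a_nb_{j_n}$, and all other $\sigma_j$ vanish. By Lemma~\ref{kappa},
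\begin{equation}\label{lac2}
Z\in\cK(b)\quad\Longleftrightarrow\quad\sigma_j=O(b_j)\quad\Longleftrightarrow\quad\sup_na_n<\infty .
\end{equation}

\smallskip

\noindent
{\em Localized series.} Let $J=\{j_0+(L+2)k:k\ge0\}$, so that the sets $\cW_j$, $j\in J$, are disjoint. With independent real standard Gaussian variables $g_{jn}$ and numbers $1\le a_{jn}\le Cj$, put
\begin{equation}\label{loc}
Z=\sum_{j\in J}b_jY_j,\qquad Y_j=\sum_{n\le N_j}a_{jn}g_{jn}f_{jn}.
\end{equation}
By Lemma~\ref{bumps} and (G4), $\E\|Y_j\|_\infty\le Cj^{3/2}$. So this series also converges uniformly a.s., and its covariance is continuous.

For $j\in J$ we have $Z_i=b_j\Psi_iY_j$ when $i\in\cW_j$, and $\sum_{i\in\cW_j}Z_i=b_jY_j$. The remaining $Z_i$ vanish. Thus $Z$ is banded, with $k_0=L+1$. Moreover,
\begin{equation}\label{loc2}
\max_{i\in\cW_j}\sigma_i\sim b_j\max_na_{jn},\qquad j\in J.
\end{equation}
For the upper bound, note that $Y_j(x)$ has standard deviation at most $C\max_na_{jn}$, and use Minkowski's inequality with (D3). For the lower bound, note that $Y_j(\xi_{jn})$ has standard deviation at least $a_{jn}$.

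\subsection{Proofs of Theorems~\ref{sharp} and \ref{nogo}}

{\bf Proof of Theorem~\ref{sharp}.} By (\ref{mean}), (D4) and (G4), every process satisfies
\begin{equation}\label{upper}
m_j(\infty)\le C\,\E\max_{\xi\in\cX_j}|Z_j(\xi)|\le C\sqrt{j+1}\,\sigma_j .
\end{equation}

(a) Lemma~\ref{kappa} gives $\sigma_j\le Cb_j$, so $(w_jm_j(\infty))\in\ell^q$. If $q=\infty$, we also have $w_jv_j(\infty)=w_j\sigma_j\le C(j+1)^{-1/2}$, and this sequence is in $\cV$. Apply Theorem~\ref{main}.

(b) Take (\ref{loc}) with all $a_{jn}=1$. It belongs to $\cK(b)$ by (\ref{loc2}) and Lemma~\ref{kappa}. By Lemma~\ref{bumps} and (G5),
$$
\sum_{i\in\cW_j}\E\|Z_i\|_\infty\ge\frac{b_j}2\,\E\max_{n\le N_j}|g_{jn}|\ge cb_j\sqrt{j+1},\qquad j\in J.
$$
If $Z\in B^w_{\infty,q}$ a.s., Theorem~\ref{main} and (\ref{mean}) give $(w_j\sqrt{j+1}\,b_j)_{j\in J}\in\ell^q$. This sequence is a weight and $J$ has bounded gaps, so the restriction $j\in J$ can be dropped.

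(c) This follows from Theorem~\ref{main}, the inequality $\sigma_j\le m_j(\infty)$, and Lemma~\ref{kappa}. \qed

\medskip

\noindent
{\bf Proof of Theorem~\ref{nogo}.} (a) Let $E$ be the Borel set of sequences $(y_n)$ in $\R^2$ for which $\sum_nb_{j_n}\langle y_n,\varphi_n\rangle_{\R^2}$ converges uniformly to an element of $\cE$. The process (\ref{lac}) with all $a_n=1$ is in $\cK(b)$, so $P((g_n)\in E)=1$. Apply Lemma~\ref{spike} with $I_k=\{n:2^k\le n<2^{k+1}\}$ and $R_k=k^{1/4}$, $k\ge1$. We obtain an unbounded sequence $(a_n)$ for which (\ref{lac}) is a.s. in $\cE$. By (\ref{lac2}), this process is not in $\cK(b)$.

(b) Argue in the same way with (\ref{loc}), which is banded and in $\cK(b)$ when all $a_{jn}=1$. For $j\in J$ take
$$
I_j=\{(j,n):n\le N_j\},\qquad r_j^*=\max_{i\in\cW_j}r_i,\qquad R_j^2=1+(jr_j^*)^{1/2}.
$$
Then $R_j^2=o(j)=o(\log N_j)$ and $R_j^2/r_j^*\to\infty$. Lemma~\ref{spike} gives a process (\ref{loc}) which is a.s. in $\cE$ and has $\max_na_{jn}=R_j$ for infinitely many $j\in J$. For these $j$, (\ref{loc2}) and Lemma~\ref{kappa} give $\max_{i\in\cW_j}\kappa_i\ge cR_j^2b_j^2$, and the claim follows. \qed

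\begin{remark}\label{universal}
Take the $\varphi_n$ real-valued, and let $(\zeta_n)$ be any Gaussian sequence with bounded variances. The process $Z=\sum_n\zeta_nb_{j_n}\varphi_n$ lies in $B^{1/b}_{\infty,\infty}$ exactly when $\sup_n|\zeta_n|<\infty$.

In particular, let all $\zeta_n$ equal one standard Gaussian variable $g$, and let $b_j=2^{-js/2}$. Then $Z=gf$, where $f$ is in $B^{s/2}_{\infty,\infty}$ and in no $B^\alpha_{\infty,\infty}$ with $\alpha>s/2$. Here $K(x,\bullet)=f(x)f$. So (\ref{old2}) is false for general $K$, and bandedness cannot be omitted from Theorem~\ref{main}(b) or Theorem~\ref{sharp}(c).
\end{remark}

\subsection{The Wiener measure}

The remaining assertion of the theorem in \cite{KOPP} also extends, by the same argument as there.

\begin{proposition}
Let $1/w$ be a rate, $1\le q<\infty$, and $(w_jm_j(\infty))\in\ell^q$. Then there is exactly one Borel probability on $B^w_{\infty,q}$ under which the evaluations $f\mapsto f(x)$ form a centered Gaussian process with covariance $K$.
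\end{proposition}

\pf For $f\in B^w_{\infty,q}$, (D3) gives
$$
\Big\|f-\sum_{j\le N}\Psi_jf\Big\|_{B^w_{\infty,q}}\le C\big\|(w_j\|\Psi_jf\|_\infty)_{j\ge N}\big\|_{\ell^q}\longrightarrow0 .
$$
So this Banach space is separable and, by Theorem~\ref{main}, $\sum_jZ_j$ converges in it a.s. By (\ref{meansq}), the law of the sum has the required property. The evaluations at a countable dense subset of $M$ are continuous and separate the points of $B^w_{\infty,q}$. Hence they generate its Borel sigma-algebra, which gives uniqueness. \qed

\section{The example of Mat\'ern processes}\label{s:matern}

For a covariance such as $(1+A)^{-t}$, the exact loss can be read off from the volumes of balls. Let $V_j(1)\ge V_j(2)\ge\cdots$ be the numbers $|B(\xi,2^{-j})|^{-1/2}$, $\xi\in\cX_j$, in decreasing order, and put
$$
\Lambda_j:=\max_nV_j(n)\sqrt{\log(n+1)}.
$$

\begin{theorem}\label{matern}
Suppose that $K$ is continuous and $Ku_k=\nu_ku_k$. Suppose also that, for some weight $b$, one has $\nu_k\sim b_j^2$ whenever $\Psi_ju_k\ne0$. Then for every weight $w$:

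$(a)$ for $0<q<\infty$, $Z\in B^w_{\infty,q}$ a.s. if and only if $(w_jb_j\Lambda_j)\in\ell^q$;

$(b)$ $Z\in B^w_{\infty,\infty}$ a.s. if and only if $(w_jb_j\Lambda_j)\in\ell^\infty$ and $(w_jb_jV_j(1))\in\cV$.
\end{theorem}

\pf By (D1) and (D2), $\sigma_j(x)^2\le Cb_j^2\Pi_{2^{-j-1}}(x)\le Cb_j^2|B(x,2^{-j})|^{-1}$. Every $x$ is within $2^{-j}$ of $\cX_j$. With (D1), (D4) and (G4), this gives
\begin{equation}\label{mat1}
\sigma_j\le Cb_jV_j(1),\qquad\E\|Z_j\|_\infty\le Cb_j\Lambda_j .
\end{equation}

For $j\ge j_0$, let $U_j$ be a Gaussian vector with covariance operator $\Theta_j^2$. By Lemma~\ref{bumps}(a) and (D3),
$$
\E U_j(x)^2\ge c|B(x,2^{-j})|^{-1},\qquad\operatorname{corr}(U_j(x),U_j(y))\le C(1+2^j\rho(x,y))^{-1}.
$$
So each point of $\cX_j$ has correlation above $1/2$ with at most $C$ points of $\cX_j$. Apply Lemma~\ref{decor} to the counting measure on the $n$ points that give $V_j(1),\dots,V_j(n)$. Maximizing over $n$ yields $\E\|U_j\|_\infty\ge c\Lambda_j$.

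The covariance operator of $\Theta_jZ=\sum_{i=j-L+1}^jZ_i$ is at least $cb_j^2\Theta_j^2$. By (G3),
\begin{equation}\label{mat2}
\sum_{i=j-L+1}^j\sigma_i\ge cb_jV_j(1),\qquad\sum_{i=j-L+1}^j\E\|Z_i\|_\infty\ge cb_j\Lambda_j .
\end{equation}
Since $K$ commutes with $A$, the result follows from (\ref{mean}), (\ref{mat1}), (\ref{mat2}) and Theorem~\ref{main}. \qed

\medskip

\noindent
{\em Regular volume growth.} Suppose $|B(x,r)|\sim r^d$ for $r\le1$, as on a compact Riemannian manifold. Then $\Lambda_j\sim2^{jd/2}\sqrt{j+1}$. For $s>0$, the covariance $K=(1+A)^{-(s+d)/2}$ has $\kappa_j=O(2^{-js})$, and
$$
Z\in B^w_{\infty,q}\ \hbox{ a.s.}\quad\Longleftrightarrow\quad(w_j\sqrt{j+1}\,2^{-js/2})\in\ell^q.
$$
This is the familiar L\'evy behavior. It shows that, on every such $M$, Theorem~\ref{sharp}(a) is optimal already among commuting covariances.

\medskip

\noindent
{\em The interval with a weight.} Let $M=[-1,1]$ and $d\mu=(1-x^2)^{\nu-1/2}dx$ with $\nu>0$, and let $A$ be the Jacobi operator. Then $\rho(x,y)=|\arccos x-\arccos y|$ and $|B(x,r)|\sim r(r+\sqrt{1-x^2})^{2\nu}$ for $r\le1$ \cite[\S7]{CKP}. Hence $V_j(n)\sim2^{j(\nu+1/2)}n^{-\nu}$ and $\Lambda_j\sim V_j(1)$.

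The covariance $K=(1+A)^{-(s+2\nu+1)/2}$ again has $\kappa_j=O(2^{-js})$, and this order is exact by (\ref{mat2}). But now
$$
Z\in B^w_{\infty,\infty}\ \hbox{ a.s.}\quad\Longleftrightarrow\quad(w_j2^{-js/2})\in\cV .
$$
The loss is therefore $\sqrt{\log j}$ instead of $\sqrt j$.

\section{Invariant processes on compact homogeneous spaces}\label{s:hom}

Let $M$ be a compact connected Riemannian manifold, $\mu$ its volume and $A=-\Delta_M$. Let $G$ be a compact connected Lie group acting transitively on $M$ by isometries, and fix $o\in M$. The process $Z$ is {\em invariant} if $K(gx,gy)=K(x,y)$ for all $g\in G$. Then $\sigma_j(x)$ is constant and $\kappa_j=\|\Psi_jK(o,\bullet)\|_\infty$. We do not assume that $K$ commutes with $A$.

\begin{theorem}\label{hom}
$(a)$ Suppose $\pi_1(M)$ is finite. Let $Z$ be invariant, $w$ a weight, $1\le p<\infty$ and $0<q\le\infty$. Then
\begin{align*}
Z\in B^w_{p,q}\ \hbox{ a.s.}&\ \Longleftrightarrow\ (w_j\sigma_j)\in\ell^q\ \Longleftrightarrow\ (w_j^2\kappa_j)\in\ell^{q/2},\\
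Z\in B^w_{\infty,q}\ \hbox{ a.s.}&\ \Longleftrightarrow\ (w_j\sqrt{j+1}\,\sigma_j)\in\ell^q\ \Longleftrightarrow\ ((j+1)w_j^2\kappa_j)\in\ell^{q/2}.
\end{align*}
In particular, for $\alpha>0$,
$$
Z\in B^\alpha_{p,q}\ \hbox{ a.s.}\Longleftrightarrow K(o,\bullet)\in B^{2\alpha}_{\infty,q/2},\qquad
Z\in B^\alpha_{\infty,q}\ \hbox{ a.s.}\Longleftrightarrow K(o,\bullet)\in B^{2\alpha,1}_{\infty,q/2}.
$$

$(b)$ Suppose $\pi_1(M)$ is infinite, and let $b$ be a rate. There is no Borel set $\cE\subset C(M)$ such that, for all continuous invariant processes commuting with $A$,
$$
Z\in\cE\ \hbox{ a.s.}\quad\Longleftrightarrow\quad Z\in\cK(b).
$$
In particular, the last two equivalences in $(a)$ fail for $q=\infty$ and every $\alpha>0$.
\end{theorem}

The proof needs two lemmas. The facts about compact Lie groups used in them are in \cite{BtD}.

\subsection{The group action and the fundamental group}

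\begin{lemma}\label{dich}
If $\pi_1(M)$ is finite, the semisimple group $G'=[G,G]$ acts transitively on $M$. If $\pi_1(M)$ is infinite, there are a character $\vartheta$ of $G$ and a nonconstant smooth function $\chi:M\to\{z\in\mathbb C:|z|=1\}$ with $\chi(gx)=\vartheta(g)\chi(x)$.
\end{lemma}

\pf Let $H$ be the stabilizer of $o$. The group $\mathbb T=G/G'H$ is compact, connected and abelian, hence a torus.

If $\mathbb T$ is a point, then $M=G'/(G'\cap H)$. The groups $\pi_1(G')$ and $\pi_0(G'\cap H)$ are finite, the first by Weyl's theorem. So $\pi_1(M)$ is finite.

Otherwise $M\to\mathbb T$ is a fiber bundle with connected fiber $G'o$. Then $\pi_1(M)$ maps onto $\pi_1(\mathbb T)$ and is infinite. In this case take a nontrivial character $\vartheta$ of $G$ which is trivial on $G'H$, and set $\chi(go)=\vartheta(g)$. \qed

\begin{lemma}\label{rank}
If $\pi_1(M)$ is finite and $K$ is invariant, then $K$ is banded and
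$$
\|K_j\|_{L^2\to L^2}\le C2^{-j}\sigma_j^2,\qquad j\ge0 .
$$
\end{lemma}

\pf By Lemma~\ref{dich} we may assume that $G$ is semisimple. Decompose the complexification of $L^2(M)$ into isotypic components $L^2_\pi$. These are finite dimensional spaces of smooth functions. They are preserved by $A$ and by $K$, since both commute with $G$.

Let $(X_i)$ be a basis of the Lie algebra, orthonormal for the negative of the Killing form, and regard the $X_i$ as vector fields on $M$. They span every tangent space, so $\sum_i|X_if|^2\sim|\nabla f|^2$ pointwise by compactness. On $L^2_\pi$ the Casimir operator $-\sum_iX_i^2$ is the scalar $\Omega_\pi=\langle\varpi,\varpi+2\delta\rangle$. Here $\varpi$ is the highest weight of $\pi$ and $\delta$ is the half sum of the positive roots. Therefore
$$
\langle Af,f\rangle\sim\sum_i\|X_if\|_2^2=\Omega_\pi\|f\|_2^2,\qquad f\in L^2_\pi,
$$
uniformly in $\pi$. Consequently,
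\begin{equation}\label{casimir}
\Psi_j\ne0\ \hbox{ on }L^2_\pi\quad\Longrightarrow\quad1+\sqrt{\Omega_\pi}\sim2^j .
\end{equation}
So $\Psi_i$ and $\Psi_j$ can both be nonzero on $L^2_\pi$ only when $|i-j|$ is bounded, and $K$ is banded.

In Weyl's formula $\dim\pi=\prod_{\beta>0}\langle\varpi+\delta,\beta\rangle/\langle\delta,\beta\rangle$, every factor is at least one. The factor of a simple root $\beta$ equals $1+\langle\varpi,\beta^\vee\rangle$. Because $G$ is semisimple, the simple coroots span the Cartan subalgebra. Hence
$$
\dim\pi\ge c(1+|\varpi|)\ge c(1+\sqrt{\Omega_\pi}).
$$

Suppose $K_j\ne0$. The eigenspace of its largest eigenvalue is $G$-invariant, so it contains an irreducible representation $\pi$. Then $\Psi_j\ne0$ on $L^2_\pi$, and (\ref{casimir}) gives $\dim\pi\ge c2^j$. Since $K_j$ is nonnegative,
$$
c2^j\|K_j\|_{L^2\to L^2}\le\Tr K_j=|M|\sigma_j^2 .\qed
$$

\subsection{Proof of Theorem~\ref{hom}}

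(a) Expanding $K_j$ in its eigenfunctions and using Lemma~\ref{rank}, we get
$$
\int_MK_j(x,y)^2d\mu(y)\le\|K_j\|_{L^2\to L^2}K_j(x,x)\le C2^{-j}\sigma_j^4 .
$$
If $\sigma_j>0$, Chebyshev's inequality gives $|\{y:K_j(x,y)>\sigma_j^2/2\}|\le C2^{-j}$ for every $x$. Lemma~\ref{decor} with $m=\mu$ then yields $\E\|Z_j\|_\infty\ge c\sqrt{j+1}\,\sigma_j$. With (\ref{mean}) and (\ref{upper}), we conclude that
$$
m_j(\infty)\sim\sqrt{j+1}\,\sigma_j,\qquad m_j(p)=|M|^{1/p}\sigma_j\quad(p<\infty).
$$
By Theorem~\ref{main}, this settles the first equivalence in each line when $q<\infty$.

For $q=\infty$ we must check that the first condition in Theorem~\ref{main}(b) implies the second. If $p=\infty$, it gives $w_jv_j(\infty)\le C(j+1)^{-1/2}$, which is in $\cV$. Let $p<\infty$. By duality, $v_j(p)$ is the norm of $K_j^{1/2}$ from $L^2$ to $L^p$. If $\|f\|_2\le1$, then $\|K_j^{1/2}f\|_\infty\le\sigma_j$ and, by Lemma~\ref{rank}, $\|K_j^{1/2}f\|_2\le C2^{-j/2}\sigma_j$. H\"older's inequality gives
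$$
v_j(p)\le C2^{-j/\max(p,2)}\sigma_j .
$$
So $w_jv_j(p)$ decays geometrically when $w_j\sigma_j$ is bounded, and it is in $\cV$.

The second equivalence in each line follows from Lemma~\ref{kappa}, because $K$ is banded.

(b) Let $\chi$ be as in Lemma~\ref{dich}, and let $k\ge1$. Both $\chi^k$ and $A\chi^k$ transform under $G$ by $\vartheta^k$. Their quotient is invariant, hence constant. So $\chi^k$ is an eigenfunction of $A$, with eigenvalue
$$
|M|^{-1}\int_M|\nabla\chi^k|^2d\mu=k^2\omega^2,\qquad\omega^2:=|M|^{-1}\int_M|\nabla\chi|^2d\mu>0 .
$$
Fix an integer $k_1\ge1/\omega$ and put $k_n=4^{n-1}k_1$. In (\ref{lac}) take $\omega_n=k_n\omega$ and $\varphi_n=(\operatorname{Re}\chi^{k_n},\operatorname{Im}\chi^{k_n})$. The covariance is then
$$
K(x,y)=\sum_na_n^2b_{j_n}^2\operatorname{Re}\big(\chi(x)\overline{\chi(y)}\big)^{k_n},
$$
which is invariant for every choice of $(a_n)$. The proof of Theorem~\ref{nogo}(a) uses only these processes. It shows that if the one with all $a_n=1$, which belongs to $\cK(b)$, is a.s. in $\cE$, then so is one outside $\cK(b)$.

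For the last assertion, take $\cE=B^\alpha_{p,\infty}\cap C(M)$ with $b_j=2^{-j\alpha}$, and $\cE=B^\alpha_{\infty,\infty}$ with $b_j=2^{-j\alpha}(j+1)^{-1/2}$. \qed

\subsection{H\"older continuity}

\begin{corollary}\label{holder}
Let $0<\alpha<1$. The equivalence
$$
Z\in\Lip\alpha\ \hbox{ a.s.}\quad\Longleftrightarrow\quad\E(Z_x-Z_y)^2\le C\frac{\rho(x,y)^{2\alpha}}{\log(1/\rho(x,y))}\quad\hbox{for }0<\rho(x,y)\le\frac12
$$
holds for all invariant processes if and only if $\pi_1(M)$ is finite.
\end{corollary}

\pf On a compact manifold, $\Lip\alpha=B^\alpha_{\infty,\infty}$ \cite[\S3.2]{KOPP}. Put $\eta(t)=t^\alpha(\log(e/t))^{-1/2}$ for $t\le1$ and $\eta(t)=1$ for $t>1$. The right-hand condition says that $\|Z_x-Z_y\|_{L^2(P)}\le C\eta(\rho(x,y))$. By Theorem~\ref{hom} and Lemma~\ref{kappa}, it suffices to show that this is equivalent to $\sigma_j=O(\eta(2^{-j}))$.

Assume the bound on the increments. For $j\ge1$ we have $Z_j(x)=\int_M\Psi_j(x,y)(Z_y-Z_x)\,d\mu(y)$. Also $\eta(2^{-j}u)\le C(1+u)\eta(2^{-j})$ for $u>0$. Minkowski's inequality and (D3) give $\sigma_j\le C\eta(2^{-j})$.

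For the converse we use Bernstein's inequality $\|\nabla f\|_\infty\le C2^j\|f\|_\infty$, valid for $f\in\Sigma_{2^{j+1}}$. Applied to $f(x)=\E\,\zeta Z_j(x)$ with $\E\zeta^2\le1$, it gives $\tau_j(x,y)\le C\sigma_j\min(1,2^j\rho(x,y))$. Sum over $j$, using (\ref{meansq}) and $0<\alpha<1$. \qed

\section{Isotropic processes on the sphere}\label{s:sphere}

Let $M=\mathbb S^d$ with $d\ge2$, and $G=SO(d+1)$. By Schoenberg's theorem, the invariant continuous covariances are
$$
K(x,y)=\sum_{k\ge0}a_kW_k(\langle x,y\rangle),\qquad a_k\ge0,\quad\sum_ka_k<\infty,
$$
where $W_k$ is the Gegenbauer polynomial of index $(d-1)/2$, normalized by $W_k(1)=1$. Put
$$
S_j:=\sum_{2^j\le k+1<2^{j+1}}a_k .
$$

\begin{corollary}
Let $\alpha>0$, $1\le p<\infty$ and $0<q\le\infty$. For every such sequence $(a_k)$,
$$
Z\in B^\alpha_{p,q}\ \hbox{ a.s.}\Longleftrightarrow(2^{2j\alpha}S_j)\in\ell^{q/2},\qquad
Z\in B^\alpha_{\infty,q}\ \hbox{ a.s.}\Longleftrightarrow((j+1)2^{2j\alpha}S_j)\in\ell^{q/2}.
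$$
In particular,
$$
Z\in B^\alpha_{\infty,\infty}\ \hbox{ a.s.}\quad\Longleftrightarrow\quad\sum_{k\ge n}a_k=O\Big(\frac1{n^{2\alpha}\log n}\Big).
$$
\end{corollary}

\pf The $k$th term of $K$ corresponds to the eigenvalue $k(k+d-1)$ of $A$, and $|W_k|\le W_k(1)=1$ on $[-1,1]$. So $\kappa_j=\sum_k\psi_{jk}a_k$, where $\psi_{jk}$ is the multiplier of $\Psi_j$ at this eigenvalue. These multipliers are nonnegative, sum to one over $j$, and vanish unless $k+1\sim2^j$. Hence each of $\kappa_j$ and $S_j$ is bounded by a sum of boundedly many neighboring terms of the other sequence. Since $\mathbb S^d$ is simply connected, Theorem~\ref{hom}(a) applies. \qed

\medskip

No monotonicity, regular variation or lower bound is required of $(a_k)$, so lacunary spectra are included. By Theorem~\ref{hom}(b), the restriction $d\ge2$ is necessary.

\end{document}
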